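\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}
\newcommand{\M}{\operatorname{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A normal law for arbitrary edge statistics of random matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Godsil showed that the number of edges of a uniformly random matching of a graph is asymptotically normal as soon as its variance tends to infinity. His argument rests on real zeros, and breaks down if one counts only the edges in a prescribed set. We prove that the conclusion holds for every set of edges of every simple graph, with no bound on the degrees. We also give two central limit theorems for arbitrary weights, which apply to perfect matchings and to permutations with restricted positions.
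\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Heilmann and Lieb \cite{HL}, for every graph $G$ the polynomial
\begin{equation}
\label{poly}
\sum_{X} x^{|X|},
\end{equation}
where $X$ ranges over the matchings\footnote{A matching is a set of pairwise disjoint edges. It is perfect if it covers all vertices.} of $G$, has only real zeros. The size of a uniformly random matching is therefore a sum of independent Bernoulli variables, and it is asymptotically normal whenever its variance tends to infinity. This was observed by Godsil \cite{God}, following Harper \cite{Har}. Kahn \cite{Kahn} characterized the sequences of graphs for which it happens. Local versions were given by Lebowitz, Pittel, Ruelle and Speer \cite{LPRS} and by Jain, Perkins, Sah and Sawhney \cite{JPSS}, and the passage from zeros to normality was made sharp by Michelen and Sahasrabudhe \cite{MS}.

Suppose now that we count only the edges in a given set $F$. The analogue of \eqref{poly} need not have real zeros: for two opposite edges of a $4$-cycle it is $x^2+2x+4$. If the degrees are bounded, one can appeal instead to the exponential decay of correlations \cite{vdB}, but the rate of decay deteriorates as the degrees grow \cite{BGKNT}. Miao and Yin \cite{MY} recently obtained near-optimal mixing estimates without a degree bound. To our knowledge it has remained open whether divergence of the variance of $|X\cap F|$ implies its asymptotic normality in general. We show that it does.

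There is a parallel question for perfect matchings. For the complete bipartite graph it is answered by Hoeffding's combinatorial central limit theorem \cite{Hoe}, whose optimal error term is due to Bolthausen \cite{Bol}. Diaconis, Graham and Holmes \cite{DGH}, motivated by tests for truncated data, studied the corresponding problem for permutations with restricted positions and treated special families. Here a large variance does not suffice. We give two sufficient conditions, each valid for arbitrary restrictions and weights.

\section{Statement of the main results}

Let $G=(V,E)$ be a finite simple graph with edge weights $w_e\ge0$ and vertex weights $z_v\geq0$. For $U\subseteq V$, the weight of a matching $X$ of the induced subgraph $G[U]$ is
$$
\prod_{e\in X}w_e\prod_{v\in U\text{ not covered by }X}z_v .
$$
Let $\M(U)$ be the sum of these weights. Call $U$ \emph{feasible} if $\M(U)>0$, and in that case let $\mu_U$ be the probability measure proportional to the weights. We assume that $V$ is feasible. The choice $w\equiv z\equiv1$ gives the uniform matching, and $z\equiv0$ gives weighted perfect matchings.

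Assign to each edge a real \emph{score} $a_e$, and set $L(X)=\sum_{e\in X}a_e$. Denote by $m(U)$ and $\sigma(U)$ the mean and the standard deviation of $L$ under $\mu_U$. Put $m=m(V)$ and $\sigma=\sigma(V)$, assume $\sigma>0$, and let
$$
W=\frac{L(X)-m}{\sigma},\qquad X\sim\mu_V .
$$
We write $N$ for a standard normal variable, and $d(W,N)$ for the supremum of $|\E h(W)-\E h(N)|$ over all $1$-Lipschitz functions $h$. The letter $C$ denotes absolute constants, not always the same.

Our first result answers the question raised above.

\begin{theo}
\label{main}
Let $\lambda\ge1$. Suppose that $z_v=1$ for all vertices, and that $w_e\le\lambda$ and $|a_e|\le1$ for all edges. Then
\begin{equation}
\label{main_eq}
d(W,N)\le C\left(\frac{\lambda}{\sigma}\right)^{1/3}.
\end{equation}
In particular, if $X_n$ is a uniformly random matching of a simple graph $G_n$ and $F_n$ is any set of edges of $G_n$, then $|X_n\cap F_n|$ is asymptotically normal if and only if its variance tends to infinity.
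\end{theo}

We deduce this from a bound that holds for all weights. Let $X$ and $Y$ be independent with law $\mu_V$. The components $K$ of the symmetric difference $X\sd Y$ are alternating paths and cycles. Define
$$
a(K)=L(X\cap K)-L(Y\cap K),\qquad \Lambda=\E\sum_K|a(K)|^3 .
$$
One has $\E\sum_Ka(K)^2=2\sigma^2$, so $\Lambda/\sigma^3$ plays the role of Lyapunov's ratio.

\begin{theo}
\label{lyap}
For arbitrary weights and scores,
\begin{equation}
\label{lyap_eq}
d(W,N)\le 50\,\frac{\Lambda}{\sigma^3}
\qquad\text{and}\qquad
\E|W|^3\le 2+50\,\frac{\Lambda}{\sigma^3}.
\end{equation}
\end{theo}

If $G$ consists of disjoint edges, this is the usual Lyapunov bound for independent summands. In general the components are dependent, and no assumption is made about their dependence.

Two uniform permutations differ along a few very long cycles, so Theorem~\ref{lyap} does not contain Hoeffding's theorem. The third result allows long cycles, and its hypothesis involves only first and second moments.

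\begin{theo}
\label{stable}
Suppose that $|a_e|\le1$ for all edges.

{\rm (a)} Let $R\ge1$ be such that $|m(U)-m(U')|\le R$ and $|\sigma(U)-\sigma(U')|\le R$ for all feasible $U,U'$ with $|U\sd U'|\le2$. Then
\begin{equation}
\label{stable_eq}
\sup_x|\Prob(W\le x)-\Prob(N\le x)|\le C\left(\frac R\sigma\right)^{1/5}.
\end{equation}

{\rm (b)} Let $0<\delta\le1$, and let $(w_{ij})$ be a square matrix of positive permanent, with entries in $\{0\}\cup[\delta,1]$ and at most $r$ zeros in each row and column. Choose a permutation $\pi$ with probability proportional to $\prod_iw_{i\pi(i)}$, and let $L=\sum_ia_{i\pi(i)}$. Then \eqref{stable_eq} holds with $R=\delta^{-1}+r\delta^{-2}$.
\end{theo}

Special cases of (b) can be reached by other means. For instance, when $r=0$, $\delta$ is fixed and the scores are integers, one can combine Barvinok's zero-free region for the permanent \cite{Bar} with \cite{MS}, provided $\sigma$ grows faster than the logarithm of the order of the matrix.

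\section{Two facts about superimposed matchings}

We use the familiar device of superimposing two matchings and exchanging them along components, as in \cite{HL}, in Kuo's graphical condensation \cite{Kuo}, and in the disagreement method of \cite{vdB}.

Let $U,U'$ be feasible, and let $X\sim\mu_U$ and $Y\sim\mu_{U'}$ be independent. Call a component of $X\sd Y$ \emph{free} if it contains no vertex of $U\sd U'$. Any other component is a path with an endpoint in $U\sd U'$, and this endpoint determines which of its edges belong to $X$. Exchanging $X$ and $Y$ along a free component preserves the product of their weights. Hence, given the multiset union of $X$ and $Y$, the numbers $a(K)$ of the free components carry independent fair signs. Since $L(X)-L(Y)=\sum_Ka(K)$, we obtain
\begin{equation}
\label{free}
\E\sum_{K\text{ free}}a(K)^2\le\sigma(U)^2+\sigma(U')^2,\qquad
\E\sum_{K\text{ not free}}a(K)=m(U)-m(U').
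\end{equation}

Now take $X,Y\sim\mu_V$ independent, order $V$, and reveal the two matchings step by step. Let $U_t$ and $U_t'$ be the sets of vertices not yet exposed in $X$ and in $Y$ after $t$ steps, with $U_0=U_0'=V$. To \emph{expose $v$ in $X$} is to reveal the edge of $X$ at $v$, or that there is none, and to remove $v$ and its partner, if any, from $U_t$. Exposure in $Y$ is defined likewise. The rule is as follows.
\begin{itemize}
\item If $U_t=U_t'\ne\emptyset$, expose the least vertex of $U_t$ in $X$.
\item If $U_t\ne U_t'$, expose the least vertex of $U_t\sd U_t'$ in the matching in which it is still unexposed.
\end{itemize}
After at most $2|V|$ steps both sets are empty, and nothing further happens. Let $\F_t$ be the information revealed in the first $t$ steps.

We always have $|U_t\sd U_t'|\le2$. Every history is the intersection of an event specifying $X$ outside $U_t$ with an event specifying $Y$ outside $U_t'$. Therefore, \emph{given $\F_t$, the unexposed parts of $X$ and $Y$ are independent, with laws $\mu_{U_t}$ and $\mu_{U_t'}$.}

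Let $0=\tau_0<\tau_1<\cdots$ be the times at which $U_t=U_t'$. The steps $t$ with $\tau_{i-1}<t\le\tau_i$ form the $i$th \emph{round}. It exposes the $i$th component of the graph $(V,X\cup Y)$, the components being ordered by their least vertices. Let $d_i=a(K)$ if this is a component $K$ of $X\sd Y$. Let $d_i=0$ if it is an isolated vertex or a common edge, or if no component is left. Thus $\Lambda=\sum_i\E|d_i|^3$.

\begin{prop}
\label{orth}
Let $\theta\le\theta'$ be bounded stopping times, and write $[A]=\E(A\mid\F_{\theta'})-\E(A\mid\F_\theta)$. Suppose that $A$ is determined by $X$ and $\F_\theta$, and that $A'$ is determined by $Y$ and $\F_\theta$. Then:

$(i)$ $\E\big([A][A']\mid\F_\theta\big)=0$.

$(ii)$ $\|[A]\|_3$ and $\|[A']\|_3$ are at most $2\,\|[A]-[A']\|_3$.

$(iii)$ If $\theta=\tau_{i-1}$, $\theta'=\tau_i$ and $\varphi$ is $1$-Lipschitz, then $\|[\varphi(L(X))]\|_3$ and $\|[\varphi(L(Y))]\|_3$ are at most $2\|d_i\|_3$.
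\end{prop}

The proof relies on the first of the following inequalities of Burkholder. The second will be needed in Section~\ref{proofs}.

\begin{theo}[\cite{Bur66,Bur84}]
\label{burk}
Let $(\Delta_t)$ be a finite martingale difference sequence.

{\rm (a)} If $(c_t)$ is predictable and $|c_t|\le1$, then $\|\sum c_t\Delta_t\|_3\le2\|\sum\Delta_t\|_3$.

{\rm (b)} For $1<p<\infty$, the norms $\|\sum\Delta_t\|_p$ and $\|(\sum\Delta_t^2)^{1/2}\|_p$ agree up to a factor depending only on $p$.
\end{theo}

\begin{proof}[Proof of Proposition~\ref{orth}]
A step that exposes a vertex in $Y$ does not change the conditional law of $X$, and vice versa. So after time $\theta$ the martingale $\E(A\mid\F_t)$ moves only at steps made in $X$, and $\E(A'\mid\F_t)$ only at steps made in $Y$. This gives $(i)$. The matching in which step $t$ is made is known at time $t-1$. Hence $[A]$ and $[A']$ are martingale transforms of $[A]-[A']$, with multipliers in $\{0,1\}$ and $\{0,-1\}$ respectively, and $(ii)$ follows from Theorem~\ref{burk}(a).

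For $(iii)$, put $c=d_1+\dots+d_{i-1}$, $A=\varphi(L(X))$ and $A'=\varphi(L(Y)+c)$. At the end of a round the unexposed parts of the two matchings have the same law. So $L(X)$ is distributed as $L(Y)+c$ given $\F_{\tau_{i-1}}$, and as $L(Y)+c+d_i$ given $\F_{\tau_i}$. It follows that $|[A]-[A']|\le|d_i|$, and $(ii)$ applies. The bound for $Y$ is obtained in the same way from $A=\varphi(L(X)-c)$ and $A'=\varphi(L(Y))$.
\end{proof}

The second fact says that, for bounded weights, no single path accounts for much of the fluctuation of $L$. Let $X\sim\mu_U$ and $Y\sim\mu_{U'}$ be independent, and let $v\in U\sd U'$. Let $P_v$ be the path of $X\sd Y$ that starts at $v$; it consists of $v$ alone, with $a(P_v)=0$, if $v$ is uncovered. Put $\rho(U,U';v)=\|a(P_v)\|_2$.

\begin{prop}
\label{path}
Assume the hypotheses of Theorem~\ref{main}. Let $0<\eps\le\frac13$ and $B=720\lambda/\eps^2$. Whenever $|U\sd U'|\le2$ and $v\in U\sd U'$, we have
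\begin{equation}
\label{path_eq}
\rho(U,U';v)^2\le\eps^2\big(\sigma(U)^2+\sigma(U')^2\big)+B^2 .
\end{equation}
\end{prop}

\begin{proof}
All sets are feasible, since $z\equiv1$. We first record a consequence of \eqref{path_eq} when $U\sd U'=\{v\}$. Given $P_v$, the parts of $X$ and $Y$ outside $P_v$ have the same law. So $L(X)$ is distributed as $L(Y)+a(P_v)$, and $|\sigma(U)-\sigma(U')|\le\rho(U,U';v)$. If \eqref{path_eq} holds for this pair, we get $(1-\eps)\sigma(U)\le(1+\eps)\sigma(U')+B$, and hence
\begin{equation}
\label{compare}
\sigma(U)^2\le8\sigma(U')^2+8B^2 .
\end{equation}
The same holds with $U$ and $U'$ interchanged.

We prove \eqref{path_eq} by induction on $|U|+|U'|$, following the path for one step as in the usual recurrence for the matching polynomial. By symmetry let $v\in U\setminus U'$. Put $U^-=U\setminus\{v\}$, so that $|U^-\sd U'|\le1$. For $u\in U^-$ abbreviate
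$$
\sigma'=\sigma(U'),\qquad \sigma_-=\sigma(U^-),\qquad \sigma_u=\sigma(U^-\setminus\{u\}).
$$
Denote the right-hand side of \eqref{path_eq} by $H$, and set $H_-=\eps^2(\sigma_-^2+\sigma'^2)+B^2$.

Let $p=\M(U^-)/\M(U)$ be the probability that $X$ leaves $v$ uncovered, and let $p_u$ be the probability that $vu\in X$. Then $p+\sum_up_u=1$ and
\begin{equation}
\label{pu}
p_u\le\lambda\,p\,q_u,\qquad\text{where}\quad q_u=\frac{\M(U^-\setminus\{u\})}{\M(U^-)}=\mu_{U^-}(u\text{ is uncovered}).
\end{equation}
Suppose that $vu\in X$. If $u\notin U'$, the path ends at $u$. Otherwise it continues as the path from $u$ for the pair $(U^-\setminus\{u\},U')$, whose members differ in at most two vertices. By Minkowski's inequality,
\begin{equation}
\label{rec}
\rho(U,U';v)\le1+\sqrt S,\qquad S=\sum_{u\in U^-\cap U'}p_u\,\rho_u^2,
\end{equation}
where $\rho_u=\rho(U^-\setminus\{u\},U';u)$. If $U^-=\emptyset$ then $S=0$, which starts the induction. Put $p_*=\eps^2/(40\lambda)$, so that $B=18/p_*$.

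\emph{Case $p\ge p_*$:} The induction hypothesis gives
$$
S\le T:=\sum_{u\in U^-}p_u\big(\eps^2(\sigma_u^2+\sigma'^2)+B^2\big).
$$
Conditioning on the partner of $v$ shows that $\sigma(U)^2\ge p\sigma_-^2+\sum_up_u\sigma_u^2$, and therefore $H\ge T+pH_-$.

Since $|U|+|U'|\ge2|U^-|$, the induction hypothesis also covers the pairs $(U^-,U^-\setminus\{u\})$. By \eqref{compare} we have $\sigma_u^2\le8\sigma_-^2+8B^2$, so $T\le8H_-$. Thus $H\ge(1+p_*/8)T$, which implies $H-T\ge p_*H/9$. Consequently
$$
\sqrt H-\sqrt T\ge\frac{H-T}{2\sqrt H}\ge\frac{p_*\sqrt H}{18}\ge\frac{p_*B}{18}=1,
$$
and \eqref{path_eq} follows from \eqref{rec}.

\emph{Case $p<p_*$:} Take $X^-\sim\mu_{U^-}$ independent of $Y$. Conditioned on leaving $u$ uncovered, $X^-$ has law $\mu_{U^-\setminus\{u\}}$. So $q_u\rho_u^2$ is the expectation, restricted to this event, of $a(K)^2$ for the path $K$ of $X^-\sd Y$ that starts at $u$. A path has two ends, so \eqref{pu} gives
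$$
S\le2\lambda p_*\,\E\sum_Ka(K)^2,
$$
the sum being over all components of $X^-\sd Y$.

By \eqref{free}, the free components contribute at most $\sigma_-^2+\sigma'^2$ to the expectation. There is at most one other component, and by the induction hypothesis for $(U^-,U')$ it contributes at most $H_-$. Moreover $\sigma_-^2\le8\sigma'^2+8B^2$, either by \eqref{compare} or because $U^-=U'$. The expectation is therefore at most $\frac{10}9(9\sigma'^2+8B^2)+B^2\le10(\sigma'^2+B^2)$. By \eqref{rec},
$$
\rho(U,U';v)^2\le2+2S\le2+\eps^2(\sigma'^2+B^2)\le H. \qedhere
$$
\end{proof}

\section{Proofs of the main results}
\label{proofs}

We need two standard results on normal approximation. The first is Stein's lemma, and the second is due to Heyde and Brown.

\begin{theo}[{\cite[Lemma 2.4]{CGS}}]
\label{stein}
For every $1$-Lipschitz function $h$ there is a differentiable function $f$, with $f'$ being $2$-Lipschitz, such that $f'(x)-xf(x)=h(x)-\E h(N)$ for all $x$.
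\end{theo}

\begin{theo}[\cite{HB}]
\label{hb}
If $(\xi_i)$ is a finite martingale difference sequence with $\sum\E\xi_i^2=1$, then
$$
\sup_x\Big|\Prob\Big(\sum\xi_i\le x\Big)-\Prob(N\le x)\Big|\le C\Big(\sum\E\xi_i^4+\E\Big(\sum\xi_i^2-1\Big)^2\Big)^{1/5}.
$$
\end{theo}

\begin{proof}[Proof of Theorem~\ref{lyap}]
Rescale the scores so that $\sigma=1$. It suffices to show that
\begin{equation}
\label{goal}
|\E Wf(W)-\E f'(W)|\le25\Lambda
\end{equation}
whenever $f'$ is $1$-Lipschitz. Indeed, the first inequality in \eqref{lyap_eq} then follows from Theorem~\ref{stein}, and the second by taking $f(x)=x|x|/2$.

Let $x_i$ and $y_i$ be the increments over the $i$th round of $\E(L(X)\mid\F_t)$ and $\E(L(Y)\mid\F_t)$. Explicitly, $x_i$ is the total score of the edges of $X$ exposed in that round, plus $m(U_{\tau_i})-m(U_{\tau_{i-1}})$, and similarly for $y_i$. Using Proposition~\ref{orth}$(iii)$ for the norms, we have
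\begin{equation}
\label{xy}
W=\sum_ix_i,\qquad x_i-y_i=d_i,\qquad \|x_i\|_3,\ \|y_i\|_3\le2\|d_i\|_3 .
\end{equation}

Exchanging $X$ and $Y$ on the $i$th component is a measure-preserving involution. It leaves the earlier rounds unchanged, interchanges $x_i$ and $y_i$, and turns $W$ into $W-d_i$. Together with Proposition~\ref{orth}$(i)$, this gives
$$
\E\,x_if(W-d_i)=\E\,y_if(W)=0 .
$$
Hence $\E Wf(W)=\sum_i\E\,x_i\big(f(W)-f(W-d_i)\big)$. This is a Stein coupling in the sense of Chen and R\"ollin \cite{CR}. With $T=\sum_ix_id_i$, Taylor's formula, H\"older's inequality and \eqref{xy} yield
\begin{equation}
\label{first}
|\E Wf(W)-\E Tf'(W)|\le\frac12\sum_i\E|x_i|d_i^2\le\Lambda .
\end{equation}

It remains to replace $T$ by $1$. Let $v_i=\sigma(U_{\tau_i})^2$. This is the conditional variance given $\F_{\tau_i}$ of \emph{both} $L(X)$ and $L(Y)$. It starts at $1$ and is eventually $0$, so $T-1=\sum_i(\eta_i+\zeta_i)$, where
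$$
\eta_i=y_i^2+v_i-v_{i-1},\qquad \zeta_i=x_i^2-y_i^2-x_iy_i .
$$
In the notation of Proposition~\ref{orth} for the $i$th round, $\eta_i=[A']$ with
$$
A'=\big(L(Y)-\E(L(Y)\mid\F_{\tau_{i-1}})\big)^2 .
$$
Since $W$ depends only on $X$, part $(i)$ gives $\E\,\eta_if'(W)=\E\,[A'][f'(W)]=0$.

The variable $\zeta_i$ is $\F_{\tau_i}$-measurable and has conditional mean zero given $\F_{\tau_{i-1}}$. For $x_i^2-y_i^2$ this follows from the involution, and for $x_iy_i$ from part $(i)$. By part $(iii)$ and \eqref{xy},
$$
|\E\,\zeta_if'(W)|=|\E\,\zeta_i[f'(W)]|\le\|\zeta_i\|_{3/2}\,\|[f'(W)]\|_3\le12\|d_i\|_3^2\cdot2\|d_i\|_3 .
$$
Summing over $i$, we find $|\E(T-1)f'(W)|\le24\Lambda$. With \eqref{first}, this proves \eqref{goal}.
\end{proof}

In the next two proofs we write
$$
D_t=\E\big(L(X)-L(Y)\mid\F_t\big),\qquad \Delta_t=D_t-D_{t-1},\qquad Q=\sum_t\Delta_t^2 .
$$
Note that $\E Q=2\sigma^2$, and that $D_t$ is the difference of the scores exposed so far in $X$ and in $Y$, plus $m(U_t)-m(U_t')$.

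\begin{proof}[Proof of Theorem~\ref{main}]
We bound $\Lambda$. Let $\eps$ and $B$ be as in Proposition~\ref{path}, and put
$$
s_t^2=\sigma(U_t)^2+\sigma(U_t')^2,\qquad R_t=\eps s_t+B,\qquad s_*=\max_ts_t,\qquad R_*=\eps s_*+B .
$$
Given $\F_t$, the unexposed parts of $X$ and $Y$ have at most two components that are not free. By Proposition~\ref{path}, the sum of $a(K)$ over them has conditional $L^2$ norm at most $2R_t$. This has two consequences.

First, $|m(U_t)-m(U_t')|\le2R_t$ by \eqref{free}. Hence $|\Delta_t|\le1+2R_{t-1}+2R_t\le5R_*$.

Second, suppose that step $t$ belongs to round $i$, and let $\Gamma_t=\sum_{t<k\le\tau_i}\Delta_k^2$. The edges exposed in the rest of the round are exactly those of the components that are not free. So $D_{\tau_i}-D_t$ is the above sum minus its conditional mean, and $\E(\Gamma_t\mid\F_t)\le4R_t^2$.

Let $Q_i$ be the sum of $\Delta_t^2$ over round $i$. From $x^{3/2}-y^{3/2}\le\frac32(x-y)\sqrt x$ for $x\ge y\ge0$ we get
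$$
\sum_iQ_i^{3/2}\le\frac32\sum_t\Delta_t^2\big(|\Delta_t|+\sqrt{\Gamma_t}\big).
$$
Since $d_i=D_{\tau_i}-D_{\tau_{i-1}}$, Theorem~\ref{burk}(b) and the two bounds above imply
\begin{equation}
\label{Lam}
\Lambda\le C\,\E\sum_iQ_i^{3/2}\le C\,\E(QR_*)\le C\big(\eps\,\|Q\|_{3/2}\|s_*\|_3+B\sigma^2\big).
\end{equation}

Let $\kappa=\|L(X)-m\|_3$. Theorem~\ref{burk}(b) gives $\|Q\|_{3/2}\le C\kappa^2$. We also have
$$
s_t^2\le\E\big((L(X)-m)^2+(L(Y)-m)^2\mid\F_t\big),
$$
so Doob's maximal inequality in $L^{3/2}$ gives $\|s_*\|_3\le C\kappa$. Finally, $\kappa^3\le2\sigma^3+50\Lambda$ by Theorem~\ref{lyap}. Thus \eqref{Lam} becomes
$$
\Lambda\le C_0\big(\eps\sigma^3+\eps\Lambda+\lambda\sigma^2/\eps^2\big)
$$
for an absolute constant $C_0$.

Choose $\eps=(\lambda/\sigma)^{1/3}$. If $\eps\le\min\{1/3,1/(2C_0)\}$, we obtain $\Lambda\le4C_0\eps\sigma^3$, and \eqref{main_eq} follows from Theorem~\ref{lyap}. Otherwise \eqref{main_eq} is trivial, because $d(W,N)\le2$.

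For the last assertion, take $w\equiv1$ and let $a$ be the indicator of $F_n$. The converse holds because an integer-valued variable of bounded variance has an atom whose mass is bounded away from zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable}]
(a) We may assume that $R/\sigma$ is smaller than a suitable absolute constant. One step exposes at most one edge and removes at most two vertices, so $|\Delta_t|\le1+R\le2R$.

We replace the rounds by blocks of roughly equal quadratic variation. Let $h=R\sigma$ and $\theta_0=0$. Let $\theta_i$ be the first time $t$ at which $\sum_{\theta_{i-1}<k\le t}\Delta_k^2\ge h$, or the time $2|V|$ if there is none. The sum of $\Delta_k^2$ over a block is at most $h+4R^2\le5h$. Let $x_i$ and $y_i$ be the increments of $\E(L(X)\mid\F_t)$ and $\E(L(Y)\mid\F_t)$ over the $i$th block. At step $k$ one of these martingales moves by $\pm\Delta_k$ and the other stays fixed. Hence Theorem~\ref{burk}(b) gives
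\begin{equation}
\label{fourth}
\sum_i\E(x_i^4+y_i^4)\le Ch\,\E Q\le CR\sigma^3 .
\end{equation}

Put $v_i=\sigma(U_{\theta_i})^2$ and $v_i'=\sigma(U'_{\theta_i})^2$, and let
$$
\eta_i=x_i^2+v_i-v_{i-1},\qquad \eta_i'=y_i^2+v_i'-v_{i-1}' .
$$
As in the proof of Theorem~\ref{lyap}, these are of the form $[A]$ and $[A']$ for the $i$th block. So the $\eta_i$ are martingale differences, and $\E\eta_i\eta_i'=0$. Therefore
$$
\Psi:=\E\Big(\sum_ix_i^2-\sigma^2\Big)^2=\sum_i\E\eta_i^2\le\sum_i\E(\eta_i-\eta_i')^2\le CR\sigma^3+C\sum_{i\ge1}\E(v_i-v_i')^2 .
$$
By hypothesis, $(v_i-v_i')^2\le2R^2(v_i+v_i')$. Also $\E(v_i+v_i')=\E\sum_{k>\theta_i}\Delta_k^2$, and the last sum is non-zero for at most $Q/h$ indices $i\ge1$. Hence
$$
\sum_{i\ge1}\E(v_i-v_i')^2\le\frac{2R^2}{h}\,\E Q^2 .
$$
Two applications of Theorem~\ref{burk}(b) give
$$
\E Q^2\le C\,\E(L(X)-m)^4\le C\,\E\Big(\sum_ix_i^2\Big)^2=C(\sigma^4+\Psi).
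$$
Altogether $\Psi\le CR\sigma^3+C(R/\sigma)\Psi$, and so $\Psi\le CR\sigma^3$. Now \eqref{stable_eq} follows from this, \eqref{fourth} and Theorem~\ref{hb}, applied to $\xi_i=x_i/\sigma$.

(b) Here $G$ is bipartite and $z\equiv0$, so a feasible set consists of equally many rows and columns. By (a), it suffices to couple $X\sim\mu_U$ and $Y\sim\mu_{U'}$, for feasible sets with $|U\sd U'|=2$, so that
\begin{equation}
\label{coupling}
\|L(X)-L(Y)\|_2\le C(\delta^{-1}+r\delta^{-2}).
\end{equation}
If $U$ has one more row and one more column than $U'$, or conversely, expose the additional row. What remains is a pair of equal sets, or a pair that differs by the replacement of one column. Since rows and columns play symmetric roles, we may thus assume that $U$ and $U'$ have rows $I\cup\{u\}$ and $I\cup\{u'\}$, and a common set $J$ of $k$ columns.

If $k\le4r/\delta^2$, every coupling satisfies $|L(X)-L(Y)|\le8r/\delta^2$. Suppose that $k>4r/\delta^2$, and fix $j\in J$. If $X$ matches $u$ to $j$, there are at least $k-2r$ rows $i$, counting $i=u$, for which exchanging the partners of $u$ and $i$ uses no zero entry. Such an exchange multiplies the weight by at least $\delta^2$. The resulting matching determines $X$ and $i$, since it matches $i$ to $j$. Hence
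$$
\Prob(uj\in X)\le\frac1{\delta^2(k-2r)}\le\frac2{\delta^2k},
$$
and likewise for $Y$. Let $J_0$ be the set of $j\in J$ for which $w_{uj}$ and $w_{u'j}$ are both positive. The partner of $u$ in $X$ lies in $J_0$ with probability at least $1-2r/(\delta^2k)\ge\frac12$, and so does the partner of $u'$ in $Y$.

Put $q_j=\M(I\cup(J\setminus\{j\}))$. For suitable constants $c,c'$ we have $\Prob(uj\in X)=c\,w_{uj}q_j$ and $\Prob(u'j\in Y)=c'w_{u'j}q_j$. Since the entries are at most $1$, the previous paragraph shows that $\min(c,c')\sum_{j\in J_0}q_j\ge\frac12$. Therefore
$$
\sum_j\min\{\Prob(uj\in X),\Prob(u'j\in Y)\}\ge\delta/2 .
$$
So we can give $u$ and $u'$ the same partner with probability at least $\delta/2$, and then complete $X$ and $Y$ identically. Otherwise we are left with two smaller feasible sets that differ by the replacement of one column, and we repeat the construction with rows and columns interchanged.

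Each stage contributes at most $2$ to $|L(X)-L(Y)|$, and the number of stages is dominated by a geometric variable with success probability $\delta/2$. If the size drops to $4r/\delta^2$ first, the remainder contributes at most $8r/\delta^2$. This proves \eqref{coupling}.
\end{proof}

\section{Concluding remarks and open problems}

We have shown that, for the uniform matching of a simple graph, a large variance is all that is needed for a statistic with bounded scores to be approximately normal. Some bound on the weights is necessary. Take a cycle of length $2n$ with $z\equiv1$ and all edge weights equal to $\lambda$, and count the edges lying in one of its two perfect matchings. If $\lambda/n^2\to\infty$, the count is $0$ or $n$ with probability tending to $\frac12$ each. Replacing weights by parallel edges shows that the graph in Theorem~\ref{main} must be simple. It would be interesting to know whether the condition $\lambda=o(\sigma)$ can be relaxed to $\lambda=o(\sigma^2)$, and what the best exponent in \eqref{main_eq} is.

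For perfect matchings our conditions are only sufficient, and we have not verified them for all the interval restrictions considered in \cite{DGH}. We leave open whether a large variance implies approximate normality, for bounded scores, when each row is allowed an interval of columns and both endpoints of the interval are nondecreasing in the row.

\end{document}
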